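# Externally forced resonant triads with non-zero Hamiltonian: boundedness, energy range and chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an undamped resonant triad with a constant force on its unstable mode. The system conserves a Hamiltonian $H$ and a Manley–Rowe quantity $J$. Harris, Bustamante and Connaughton determined the dynamics for $H=0$, and their numerical results suggested bounded, non-chaotic motion for $H\neq0$. We prove that every solution with $J\neq0$ is bounded, whatever the value of $H$, and we find the asymptotic ratio of its largest to its smallest energy. The condition on $J$ is sharp. For $J=0$ and any $H\ne0$ there are solutions whose energy is unbounded but returns infinitely often to a fixed range. For every $H\neq0$ and all sufficiently small $|J|$, the flow has positive topological entropy and no further analytic first integral.

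## I. Introduction

When dispersive waves interact through a quadratic nonlinearity, their slow exchange of energy is organised by resonant triads. An isolated triad can be solved in elliptic functions [1]. In many applications, such as Rossby waves over topography, the triad is also driven. With a constant force on the unstable mode, the amplitudes obey

$$\dot B_1=ZB_2^*B_3,\qquad \dot B_2=ZB_1^*B_3,\qquad \dot B_3=-ZB_1B_2+iF,\tag{1.1}$$

where $Z$ and $F$ are real and non-zero. The energy $E=\frac12(|B_1|^2+|B_2|^2)+|B_3|^2$ is no longer constant. Two conservation laws survive,

$$H=2Z\,\mathrm{Im}(B_1B_2B_3^*)-2F\,\mathrm{Re}\,B_3,\qquad J=|B_1|^2-|B_2|^2,$$

but they do not bound $E$.

Lynch [2] observed numerically that the amplitudes remain bounded. Harris, Bustamante and Connaughton [3] proved that the case $H=0$ is integrable, and bounded apart from an exceptional family with $J=0$. For $H\neq0$ they reduced the problem to a time-periodic oscillator and computed Poincaré sections showing closed curves and no chaos. They left boundedness open, proposing an approach through Levi's work [4]. Later, Blender and Fregin [5] gave Nambu representations of forced triads with real amplitudes. Durey and Milewski [6] simulated forced triads of gravity waves and reported a chaotic example. We know of no earlier proof of either boundedness or chaos for (1.1) with $H\ne0$.

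We show that a level set of $(H,J)$ carries an unbounded solution if and only if $J=0$. For $H\neq0$, $J\neq0$ and large $E(0)$ we obtain

$$\log\frac{\sup_tE(t)}{\inf_tE(t)}=\frac{\log\left(1+4F^2/(Z^2J^2)\right)}{\log E(0)}+O\!\left((\log E(0))^{-3/2}\right).\tag{1.2}$$

We also show that the integrability found at $H=0$ fails at every other value of $H$ when $|J|$ is small.

The use of Moser's twist theorem to bound forced oscillations goes back to Morris [7]. Resonant and singular oscillators were treated in this way by Ortega [8] and by Capietto, Dambrosio and Liu [9]. Our chaotic solutions are built by stretching paths, as in the theory of topological horseshoes [10,11], and they resemble the oscillatory motions of the Sitnikov problem [12]. The new ingredient is the analysis of the triad's return map at large energy.

Sec. II reduces the equations, and Sec. III computes the return map. Sec. IV proves boundedness and (1.2). Sec. V treats small $J$.

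## II. General forced triad

### A. Reduced variables

Put $\Omega=\sqrt{|ZF|}$, use $\Omega t$ as time, and define $w=ZB_1B_2/(iF)$ and $a=\Omega B_3/(iF)$. Then (1.1) gives

$$\dot w=2Na,\qquad \dot a=1-w,\qquad N=\sqrt{|w|^2+j^2},\qquad j=\left|\frac{ZJ}{2F}\right|.\tag{2.1}$$

As noted in [3], the Hamiltonian is an angular momentum about a displaced centre:

$$L=\mathrm{Im}[(\bar w-1)a]=-\frac{\Omega H}{2F^2}.$$

Complex conjugation reverses the sign of $L$, so we assume $L\geq0$. From now on we multiply the energy by $|Z/F|$, which does not affect (1.2). Then

$$E=N+|a|^2,\qquad \dot E=2\,\mathrm{Re}\,a .\tag{2.2}$$

In particular $|\dot E|\le2\sqrt E$, so solutions exist for all time.

**Remark.** If $j=0$, then $w=0$, $a=t-iL$ is an unbounded solution for every $L$. All solutions with $w\not\equiv0$ have $N>0$ at all times.

### B. A frame attached to the forced mode

Where $a\neq0$, write $a=ve^{i\phi}$, $u=v^2$ and $w=e^{i\phi}(x-iy)$, with $v>0$. Conservation of $L$ gives

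$$y=\sin\phi+L/v,\qquad N^2=x^2+y^2+j^2 .\tag{2.3}$$

Equations (2.1) become $\dot v=\cos\phi-x$, $\dot\phi=L/v^2$ and $\dot x=2vD$, where $D=N-Ly/(2v^3)$. For large $v$ we have $D>0$, so $x$ can replace time:

$$\frac{du}{dx}=\frac{\cos\phi-x}{D},\qquad \frac{d\phi}{dx}=\frac{L}{2v^3D}.\tag{2.4}$$

It follows that

$$\frac{dE}{dx}=\frac{\cos\phi}{D},\qquad\frac{dy}{dx}=\frac{Lx}{2v^3D},\qquad\frac{d(N^2)}{dx}=\frac{2xN}{D}.\tag{2.5}$$

## III. The return map at large energy

At large energy, $w$ travels far out along an almost straight line and comes back. We call such an arc an *excursion*.

Let $L$ and $j$ range over bounded sets. Let either $b=0$ with $j$ bounded away from zero, or $b=1$ with no lower bound on $j$. For large $A$ put

$$\ell=LA^{-3/2},\qquad\Lambda=\log A,\qquad c(\phi)=\sqrt{j^2+\sin^2\phi}.$$

All estimates in this section are uniform in $L$ and $j$.

**Lemma 1.** *The solution starting at $x=b$ with $u=A\rho$, $1\le\rho\le2$, makes an excursion and returns to $x=-b$ with*

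$$\rho'=\rho+\ell g,\qquad\phi'=\phi+\pi+\ell\,(\Lambda\rho^{-3/2}+f).\tag{3.1}$$

*The functions $f,g$ of $(\rho,\phi)$ are real-analytic and $2\pi$-periodic in $\phi$. They extend holomorphically, with bounds independent of $A$, to a fixed complex neighbourhood of $[1,2]\times\mathbb R$. If $b=0$, then on that neighbourhood*

$$g=2\rho^{-1/2}\sin\phi\left(\frac1c-\frac{\cos\phi}{c^2}\right)+O(A^{-1/2}).\tag{3.2}$$

*Along a real excursion $E=A\rho+O(\Lambda)$. Its duration lies between constant multiples of $A^{-1/2}$ and $\Lambda A^{-1/2}$.*

*Proof.* We split the excursion into two inner arcs, on which $b\le|x|\le A/2$, and an outer arc.

**Inner arcs.** Keep $x$ real, and let $(u/A,\phi)$ lie in a small fixed complex neighbourhood of $[\frac14,3]\times\mathbb R$. Put $N_0=\sqrt{x^2+c^2}$ and $\langle x\rangle=1+|x|$. By the assumption on $b$ and $j$, $\mathrm{Re}\,N_0^2$ is at least a positive constant times $\langle x\rangle^2$. Hence $N_0$, $N$ and $D$ are holomorphic with moduli comparable to $\langle x\rangle$. By (2.3),

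$$\frac1D-\frac1{N_0}=-\frac{L\sin\phi}{vN_0^3}+O\!\left(\frac{\ell A^{1/2}}{\langle x\rangle^3}+\frac{\ell}{\langle x\rangle^2}\right).$$

For $\pm x\geq b$ define

$$W(x,\phi)=\int_{\pm b}^x\frac{s-\cos\phi}{\sqrt{s^2+c^2}}\,ds,\qquad\mathcal E=u+W.$$

Then $W=|x|+O(\log(2+|x|))$, $\partial_\phi W=O(\Lambda)$ and $W(-x,\phi+\pi)=W(x,\phi)$. Equations (2.4) give

$$\frac{d\mathcal E}{dx}=\frac{L(x-\cos\phi)\sin\phi}{vN_0^3}+O\!\left(\frac{\ell A^{1/2}}{\langle x\rangle^2}+\frac{\ell\Lambda}{\langle x\rangle}\right).\tag{3.3}$$

So on the outgoing arc $\mathcal E$ changes by $O(A\ell)$ and $\phi$ by $O(\ell\Lambda)$, and $u=A\rho-|x|+O(\log(2+|x|))$. For initial data in a smaller fixed neighbourhood, these bounds keep the solution in the domain just specified.

Now substitute $v=\sqrt{A\rho}\,(1+O(\langle x\rangle/A))$ and $1/D=1/\langle x\rangle+O(\langle x\rangle^{-2})$ into (2.4) and (3.3). The increments along the arc are

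$$\Delta\phi=\tfrac12\ell\Lambda\rho^{-3/2}+O(\ell),\qquad
\frac{\Delta\mathcal E}{A}=\ell\rho^{-1/2}\sin\phi\int_b^\infty\frac{x-\cos\phi}{N_0^3}\,dx+O(\ell A^{-1/2}).\tag{3.4}$$

For $b=0$ the integral equals $1/c-\cos\phi/c^2$.

**Outer arc.** Put $\kappa=1/A$, $w-1=Az$, $a=\sqrt A\,\alpha$, and use $\sqrt A\,t$ as time. Then

$$z'=2\alpha\sqrt{|z+\kappa|^2+\kappa^2j^2},\qquad\alpha'=-z,\qquad\mathrm{Im}(\bar z\alpha)=\ell.\tag{3.5}$$

With $r=u/A$, the arc starts on $x=A/2$ at

$$\alpha=\sqrt r\,e^{i\phi},\qquad z=e^{i\phi}\left(\tfrac12-\kappa\cos\phi-i\ell/\sqrt r\right).$$

Regard $\kappa$ and $\ell$ as independent parameters. When both vanish, $z$ moves along a ray, turns at $|z|=r+\frac12$, and crosses the section $x=-A/2$ transversally after a bounded time. It stays in $|z|\geq\frac12$, where (3.5) is analytic. By the implicit function theorem and compactness, the transition map is holomorphic and bounded in $(r,\phi,\kappa,\ell)$ on a fixed neighbourhood of $[\frac12,\frac32]\times\mathbb R\times\{0\}\times\{0\}$.

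If $\ell=0$, the motion stays on a ray and retraces itself, so the map is $(r,\phi)\mapsto(r,\phi+\pi)$. If $\kappa=0$, then $|z|+|\alpha|^2$ is conserved. It equals $r+\sqrt{1/4+\ell^2/r}$ on both sections, so $r$ is unchanged. In general, therefore, the map is

$$(r,\phi)\mapsto\big(r+O(\kappa\ell),\ \phi+\pi+O(\ell)\big).$$

By the symmetry of $W$, the outer arc changes $\mathcal E$ by $O(\ell\Lambda)$.

**Return.** The incoming inner arc has $(x,\phi)$ replaced by $(-x,\phi+\pi)$, up to the errors above, and contributes (3.4) again. Since $\mathcal E=u$ at both ends, (3.1) and (3.2) follow.

On the inner arcs $E=\mathcal E+O(\Lambda)$ and $dt=dx/(2vD)$. The outer arc lasts a time comparable to $A^{-1/2}$, during which $E$ changes by $O(1)$. This proves the remaining statements. ∎

## IV. Boundedness and maximum energy for $J\neq0$

**Theorem 2.** *Every solution of (1.1) with $J\neq0$ is bounded for $t\in\mathbb R$. If also $H\neq0$, then (1.2) holds as $E(0)\to\infty$, uniformly for $H$ in bounded sets and $J$ in compact subsets of $\mathbb R\setminus\{0\}$.*

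Let $P$ be the map (3.1) with $b=0$. It takes the section $x=0$ to itself. For $L=0$ it preserves $\rho$, in agreement with [3]. Until the last paragraph of the proof we take $L>0$.

### A. The twist theorem and the intersection property

We use the analytic form of Moser's small twist theorem [13; 14, §§32–34].

**Small twist theorem.** *For each $\sigma_0>0$ there is $\varepsilon_0>0$ with the following property. Let $\beta\in\mathbb R$ and $0<\gamma\le1$, and consider*

$$\phi'=\phi+\beta+\gamma(I+f),\qquad I'=I+\gamma g.$$

*Suppose that $f,g$ are real-analytic and $2\pi$-periodic in $\phi$, and are holomorphic with $|f|+|g|<\varepsilon_0$ on the complex $\sigma_0$-neighbourhood of $\mathbb R\times[1,2]$. Suppose also that every closed curve $I=I(\phi)$ meets its image. Then the annulus $1\le I\le2$ contains an invariant closed curve that winds once around it.*

The threshold $\varepsilon_0$ depends on neither $\gamma$ nor $\beta$. The constant $\beta$ enters only through the choice of rotation number, and every interval of length $\gamma$ contains Diophantine numbers with constant proportional to $\gamma$.

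To check the intersection property, write $w=w_1+iw_2$, $a=a_1+ia_2$ and

$$\omega=\frac{dw_1\wedge dw_2}{2N}+da_1\wedge da_2 .$$

For $j>0$ this is a symplectic form on $\mathbb R^4$, and so it is exact. The vector field $X$ of (2.1) satisfies $\iota_X\omega=-dL$. Hence $\omega$ vanishes on any tube of orbits in a level set of $L$, and is an area form on the transverse section $x=0$.

By Cauchy's estimates, $P^2$ is an embedding that is $C^1$-close to the identity. Suppose a curve winding once around the section were disjoint from its image under $P^2$. The annulus between the two curves and the tube of orbits joining them would form a closed surface with $\int\omega\neq0$. This contradicts exactness.

### B. Normal form

Put $\varepsilon=1/\Lambda$, $\gamma=2\ell\Lambda$ and $\chi(\phi)=\log(j^2+\sin^2\phi)$. For large $A$ we have $\gamma\le\varepsilon^2$. In this subsection a prime on a variable denotes its image under $P^2$. All estimates hold on complex neighbourhoods, which we shrink finitely many times.

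The term $\sin\phi/c$ in (3.2) changes sign under $\phi\mapsto\phi+\pi$, so it cancels over two excursions. Modulo $2\pi$,

$$\phi'=\phi+\gamma\,(\rho^{-3/2}+O(\varepsilon)),\qquad
\log\rho'=\log\rho-\gamma\varepsilon\rho^{-3/2}\partial_\phi\chi+O(\gamma\varepsilon^2).$$

Thus $\log\rho+\varepsilon\chi(\phi)$ changes by only $O(\gamma\varepsilon^2)$. In terms of

$$Y=\exp\left[-\tfrac32\big(\log\rho+\varepsilon\chi(\phi)\big)\right]$$

the map becomes

$$\phi'=\phi+\gamma\,(Y+\varepsilon f_1),\qquad Y'=Y+\gamma\varepsilon^2g_1,$$

with $f_1,g_1$ holomorphic and uniformly bounded.

Fix a real $Y_0$ near $(3/2)^{-3/2}$. Let $\bar f,\bar g$ be the means of $f_1(\cdot,Y_0)$ and $g_1(\cdot,Y_0)$. Choose periodic functions $p,q$ of mean zero such that

$$f_1(\phi,Y_0)+Y_0\,\partial_\phi p=\bar f,\qquad g_1(\phi,Y_0)+Y_0\,\partial_\phi q=\bar g .$$

Set $\tilde\phi=\phi+\varepsilon p(\phi)$ and $\tilde Y=Y+\varepsilon^2q(\phi)$. For $|\tilde Y-Y_0|\le\varepsilon$, Taylor expansion gives

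$$\tilde\phi'=\tilde\phi+\gamma\,(\tilde Y+\varepsilon\bar f+O(\varepsilon^2)),\qquad
\tilde Y'=\tilde Y+\gamma\varepsilon^2(\bar g+O(\varepsilon)).$$

The circle $\tilde Y=Y_0$ must meet its image, so $\bar g=O(\varepsilon)$.

Finally put $\tilde Y=Y_0+\lambda\varepsilon^{3/2}I$, $\gamma_1=\gamma\lambda\varepsilon^{3/2}$ and $\beta=\gamma(Y_0+\varepsilon\bar f)$. For $|I|<4$,

$$\tilde\phi'=\tilde\phi+\beta+\gamma_1\big(I+O(\varepsilon^{1/2}/\lambda)\big),\qquad I'=I+\gamma_1\,O(\lambda^{-2}).$$

Choose first $\lambda$ and then $A$ large. The twist theorem gives invariant curves of $P^2$ in $1\le I\le2$ and in $-2\le I\le-1$. The annulus between them is mapped onto itself.

### C. Confinement of the energy

Take a solution with $E(0)$ large, and set $A=2E(0)/3$. We first check that it meets the section.

If $N\le A/2$ initially, follow (2.4) forwards or backwards to $x=0$. Since $D$ is comparable to $\langle x\rangle$, (2.5) shows that $E$ changes by $O(\Lambda)$.

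If $N>A/2$, use (3.5). For $\kappa=\ell=0$, every state with $|z|+|\alpha|^2=\frac32$ and $|z|\geq\frac12$ reaches $|z|=\frac14$ in bounded time. By compactness and continuous dependence, our solution reaches $N\le A/2$ in time $O(A^{-1/2})$. Meanwhile $E$ changes by $O(1)$.

So the solution meets the section with $\rho=\frac32+O(\Lambda/A)$. Let $Y_0$ be the value of $Y$ there. This point lies between the two invariant curves, so its iterates $(\rho_n,\phi_n)$ under $P^2$ satisfy

$$\log\rho_n+\varepsilon\chi(\phi_n)=\text{const}+O(\varepsilon^{3/2})\qquad\text{for all }n\in\mathbb Z .$$

The angles $\phi_n$ advance by positive steps comparable to $\gamma$. They therefore come within $O(\gamma)$ of both a maximum and a minimum of $\chi$, and $\max\chi-\min\chi=\log(1+j^{-2})$. The excursions cover the whole time axis, and $E=A\rho_n+O(\Lambda)$ between consecutive iterates. This proves (1.2).

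For $L=0$ the same argument, with $\rho$ constant, gives $E(t)=E(0)+O(\log E(0))$. Thus any solution that ever reaches a sufficiently large energy is bounded. The other solutions are bounded trivially, and Theorem 2 is proved. ∎

**Remark.** At large energy the range of $E$ is $O(\log E)$ when $H=0$. For any $H\ne0$, however small, it is of order $E/\log E$. The difference comes from the slow rotation of the phase of the forced mode.

## V. Chaos and unbounded motion for small $J$

The coefficient in (1.2) diverges as $J\to0$. When $j$ is very small, an orbit that passes close to $w=0$ can gain or lose a large part of its energy. We now show that these gains and losses can be prescribed.

**Theorem 3.** *Let $L>0$. There are constants $E_*>0$, $Q>4$ and $C_*>0$ such that the bands $\mathcal B_m=[Q^mE_*,\,Q^{m+1}E_*/4]$ have the following property. Let $m_0,m_1,\dots$ be non-negative integers with*

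$$(-1)^k(m_{k+1}-m_k)\in\{1,2\}\quad\text{and}\quad j\le\exp(-C_*Q^{m_k})\qquad\text{for all }k.$$

*Then there is a solution with these values of $L$ and $j$ whose energy stays for a while in $\mathcal B_{m_0}$, moves monotonically into $\mathcal B_{m_1}$, stays there for a while, moves monotonically into $\mathcal B_{m_2}$, and so on for all $t\geq0$.*

In this section $L>0$ is fixed and $j\le1$. Constants depend only on $L$, unless a subscript indicates otherwise.

### A. Passages near $w=0$

At large energy, excursions with $b=1$ alternate with *passages*, in which $x$ rises from $-1$ to $1$. Plain symbols denote values on entering a passage, and a superscript $+$ denotes values on leaving it.

Suppose $u\geq u_{\min}\gg1$ throughout a passage, and put $\mu=u_{\min}^{-3/2}$. Since $|x|,|y|\le N$, equations (2.5) give

$$D=N(1+O(\mu)),\qquad dy/dx=O(\mu),\qquad d(N^2)/dx=2x\,(1+O(\mu)).$$

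Let $N_*$ be the value of $N$ at $x=0$, and put $h(s)=2\,\mathrm{arsinh}(1/s)$. For a completed passage,

$$\Theta:=\int_{-1}^1\frac{dx}D=(1+O(\mu))\,h(N_*),\qquad E^+-E=\int_{-1}^1\frac{\cos\phi}{D}\,dx,\tag{5.1}$$

and $u^+-u=E^+-E+O(\mu)$.

Call a passage *clear* if on entry $|y|\geq u^{-3/2}(\log u)^{1/4}$ and $j\le u^{-3/2}$. As long as $u$ stays within a factor $2$ of its entry value, $y$ then changes by a factor $1+o(1)$, and $\int dx/D=O(\log u)$. So $u$ changes by only $O(\log u)$, and the passage is completed. Using $N_*=|y|+O(u^{-3/2})$ and $|h'(s)|\le2/s$, we find

$$\begin{gathered}y^+=y+O(u^{-3/2}),\qquad 0\le\phi^+-\phi=O(u^{-3/2}\log u),\\
u^+-u=h(|y|)\cos\phi+O\big(u^{-3/2}/|y|+u^{-3/2}\log^2u\big).\end{gathered}\tag{5.2}$$

Number the passages consecutively, and write $u=u_n^+$ and $\delta=Lu^{-3/2}\log u$. Lemma 1 and (2.3) give

$$\begin{gathered}u_{n+1}=u_n^++O(u^{-1/2}),\qquad\phi_{n+1}=\phi_n^++\pi+\delta+O(u^{-3/2}),\\
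y_{n+1}=-y_n^++2L/v_n^+-\delta\cos\phi_n^++O(u^{-3/2}).\end{gathered}\tag{5.3}$$

We need three consequences.

**(a)** If passage $n$ is clear, then $\delta/2\le\phi_{n+1}-\phi_n-\pi\le C\delta$.

**(b)** If passage $n+1$ is clear, apply (5.3) twice and use (5.2) to evaluate $1/v_{n+1}^+-1/v_n^+$. This gives

$$y_{n+2}-y_n^+=\left[2\delta+Lu^{-3/2}h(|y_{n+1}|)\right]\cos\phi_n^++O(u^{-3/2}).$$

When $|\cos\phi_n^+|\geq\frac23$, this difference has the sign of $\cos\phi_n^+$, and its modulus lies between $\delta$ and $C\delta$. The same holds for $y_{n+2}-y_n$ if passage $n$ is also clear.

**(c)** If passages $n$ and $n+1$ are clear, put $d_n=\min(|y_n|,|y_{n+1}|)$. Then

$$u_{n+2}-u_n=\big[h(|y_n|)-h(|y_{n+1}|)\big]\cos\phi_n+O\big(u^{-1/2}+u^{-3/2}/d_n\big).$$

By (5.3), $|y_n|$ and $|y_{n+1}|$ differ by $O(u^{-1/2})$. Since $u^{-3/2}\le d_n\le2$, it follows that

$$|u_{n+2}-u_n|\le C\log\left(1+\frac1{d_n\sqrt u}\right).$$

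### B. Drift between two close approaches

Let $U$ be large, $j\le U^{-2}$ and $(\log U)^{1/3}\le\eta U^{3/2}\le(\log U)^{2/3}$. Start at the exit of a passage numbered $0$, with $u_0^+=U$ and $|y_0^+|\le2\eta$. Then $\cos\phi_0^+=\sigma+o(1)$ for a sign $\sigma$.

Call an index $n\geq1$ *marked* if $(-1)^n\sigma=-1$. Let $\nu$ be the first marked index with $\sigma y_\nu\le\eta$.

**Lemma 4.** *There is $C_0\geq2$ such that, for all large $U$:*

1. *The index $\nu$ is finite, passages $1,\dots,\nu-1$ are clear, and $U/C_0\le E\le C_0U$ until passage $\nu$ begins.*
2. *We have $\cos\phi_\nu=-\sigma+o(1)$ and $C_0^{-1}\le\nu\,U^{-p}\log U\le C_0$, where $p=1$ for $\sigma=1$ and $p=\frac32$ for $\sigma=-1$.*
3. *If $\sigma y_\nu=\eta$, then passages $\nu$ and $\nu+1$ are clear and $\sigma y_{\nu+2}<-\eta$.*

*Proof.* We argue by induction on the passages, assuming that $U/M\le u_n\le MU$ so far. The constant $M$ is chosen below, and $U$ is large in terms of $M$. Then $|y_n|\geq\eta$ implies that passage $n$ is clear. Also $\eta=o(\delta)$ and $\delta=o(U^{-1/2})$.

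**The phase.** Write $\phi_n=\bar\phi+n\pi+\psi_n$, where $\bar\phi\in\{0,\pi\}$ and $\cos\bar\phi=\sigma$. Initially $\psi_0^+=-\sigma LU^{-1/2}(1+o(1))$. By (a), $\psi_n$ increases in steps comparable to $\delta$. Moreover

$$y_n=L/v_n-\sin\psi_n\ \ (n\text{ marked}),\qquad y_n=L/v_n+\sin\psi_n\ \ (n\text{ unmarked}).$$

Marked passages before $\nu$ are clear by definition. We check the unmarked ones in each case.

- If $\sigma=1$, the marked indices before $\nu$ have $\sin\psi_n<L/v_n$. Hence $|\psi_n|\le(1+o(1))L\sqrt{M/U}$ throughout. By (b), the unmarked values $y_n$ increase from $y_2\geq\delta-2\eta>\eta$, so those passages are clear. At the stopping index, $\psi_\nu=L/v_\nu+O(\delta)$.

- If $\sigma=-1$, the marked indices before $\nu$ have $\sin\psi_n>L/v_n$. Hence all the $\psi_n$ stay in $(0,\pi)$, and the unmarked passages have $y_n\geq L/v_n>\eta$. By (b), the marked values $-y_n$ increase from $-y_2>\eta$ while $\psi_n\le\pi/4$. They exceed $\frac12$ while $\pi/4\le\psi_n\le3\pi/4$. So stopping is possible only with $\psi_\nu=\pi-o(1)$.

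**The energy.** Group the passages into pairs $(n,n+1)$ with $n$ odd. Call a pair *far* if $|\sin\psi_n|>3L\sqrt{M/U}$, and *near* otherwise.

Far pairs occur only when $\sigma=-1$, and they have $d_n\geq\frac12\sin\psi_n$. By (c) and (a),

$$\left|\log\frac{u_{n+2}}{u_n}\right|\le\frac{C\,u_n^{-3/2}}{\sin\psi_n}\le\frac{C'(\psi_{n+2}-\psi_n)}{\log U\,\sin\psi_n}.$$

The integral of $1/\sin\psi$ over the part of $(0,\pi)$ where $\sin\psi\geq LU^{-1/2}$ is $O(\log U)$. So the far pairs together change $\log u$ by at most a constant $C_1$, which is independent of $M$.

The near pairs form at most two runs, each with at most $X=C_MU/\log U$ passages. By (b), the values $y_n$ of each parity are monotone within a run, with gaps at least $c_MU^{-3/2}\log U$. Enlarging $C_M$ if necessary, we see from (c) that a run changes $u$ by at most

$$O_M(\log U)+C\sum_{1\le k\le X}\log(1+X/k)=O_M(U/\log U).$$

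The first term accounts for the boundedly many $y_n$ closest to zero.

Hence $|\log(u_n/U)|\le C_1+1$. A single step changes $\log u$ by $o(1)$, so the choice $M=e^{C_1+2}$ closes the induction.

**The count.** The steps of $\psi$ are now comparable to $U^{-3/2}\log U$. Its total advance is comparable to $U^{-1/2}$ if $\sigma=1$, and to $1$ if $\sigma=-1$. This proves statements 1 and 2.

If $\sigma y_\nu=\eta$, then passage $\nu$ is clear and (5.3) gives $y_{\nu+1}=2L/v_\nu+O(\delta)$. So passage $\nu+1$ is clear as well, and (b) gives statement 3. ∎

### C. Stretching of paths

Put $K=4C_0^2$, $Q=4C_0^2K$ and $\eta(A)=A^{-3/2}\sqrt{\log A}$. Define the *windows*

$$R_\sigma(A)=\{x=1,\ \ A\le u\le KA,\ \ |y|\le2\eta(A),\ \ \sigma\cos\phi>0\}.$$

A path *crosses* a window if it lies in it and joins $u=A$ to $u=KA$.

**Lemma 5.** *Let $A$ be sufficiently large and $j\le e^{-Q^3A}$. Let $A'=Q^{-\sigma q}A$ with $q\in\{1,2\}$. Every path crossing $R_\sigma(A)$ has a subpath that the flow carries, continuously in the path parameter, onto a path crossing $R_{-\sigma}(A')$. Along the connecting orbits, $E$ first stays in $[A/C_0,C_0KA]$ and then changes monotonically. Their durations are bounded above, and $N$ is bounded below on them, by positive constants depending only on $A$.*

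*Proof.* Parametrise the path by $\tau\in[0,1]$, with $u=A$ at $\tau=0$ and $u=KA$ at $\tau=1$. Apply Lemma 4 with $\eta=\eta(A)$.

**Finding a close approach.** By the choice of $K$, we have $\nu(1)\geq\nu(0)+4$. Put $n=\nu(1)-2$. The set $\{\tau:\nu(\tau)\geq n\}$ is open, and contains $1$ but not $0$. Let $(\tau',1]$ be its component containing $1$.

At $\tau'$ the index $k=\nu(\tau')$ is at most $n-2$, and continuity gives $\sigma y_k=\eta$. By Lemma 4(3), $\sigma y_{k+2}<-\eta$ at and near $\tau'$. This forces $k+2=n$.

Thus $\sigma y_n$ is continuous on $[\tau',1]$ and runs from below $-\eta$ to above $\eta$. Choose a closed subinterval $\mathcal I$ on which $|y_n|\le\eta$, with $y_n=\eta$ at one end and $y_n=-\eta$ at the other. On $\mathcal I$ we have $\nu=n$.

**Changing the energy.** Set $T=2KA'$ if $\sigma=-1$, and $T=A'/2$ if $\sigma=1$. Follow passage $n$ until either $x=1$ or $E=T$.

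Up to that moment $u$ is comparable to $A$, with constants depending on $Q$, and $y=O(\eta)$. Hence $\cos\phi=-\sigma+o(1)$. By (2.2), $E$ moves monotonically towards $T$ with $|\dot E|\geq v$. So one of the two events occurs within time $O_Q(\sqrt A)$.

Let $S\subset\mathcal I$ be the relatively open set on which $x=1$ is reached strictly first. It contains both endpoints of $\mathcal I$, where the passage is clear. On $S$, (5.1) gives $\Theta\le2|E^+-E|\le4KQ^2A$. Since $h(s)\geq2\log(1/s)$,

$$N_*\geq e^{-3KQ^2A}>j.$$

The value of $y$ at $x=0$ is therefore non-zero on $S$. It is continuous there, and has opposite signs at the two ends of $\mathcal I$. Hence $S\neq\mathcal I$.

Follow the component of $S$ from one end of $\mathcal I$ to its other boundary point. The durations are bounded and $N$ is bounded below, so the limiting orbit also reaches $x=1$. It does so with $E^+=T$, since it does not belong to $S$.

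Consequently $u^+$ varies continuously from within $O(\log A)$ of $[A/C_0,C_0KA]$ to $T+O(1)$. By the choice of $Q$, it traverses $[A',KA']$. Restrict to a subinterval on which it runs from one end of this range to the other without leaving it.

On this subinterval, $\Theta\geq|E^+-E|$ is at least a constant times $A$. By (5.1), $N_*$ is then exponentially small in $A$. Therefore $|y^+|\le N_*+O_Q(A^{-3/2})\le2\eta(A')$, and the exit points form a path crossing $R_{-\sigma}(A')$. The bounds on the duration and on $N$ for the earlier part of the orbit follow from Lemmas 1 and 4. ∎

*Proof of Theorem 3.* Fix $A_0$ so large that Lemma 5 holds for $A\geq A_0$. Put $E_*=A_0/C_0$ and $C_*=Q^3A_0$. For $A=A_0Q^m$, the interval $[A/C_0,C_0KA]$ is $\mathcal B_m$.

Start from any path crossing $R_{-1}(A_0Q^{m_0})$ and apply Lemma 5 repeatedly. This gives nested compact parameter intervals, and any common point has the required itinerary. Since $|\dot E|\le2\sqrt E$, the time needed to move between bands is bounded below. So the itinerary fills the whole half-line $t\geq0$. ∎

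### D. Oscillatory motion and non-integrability

**Corollary 6.** *Let $H\neq0$.*

1. *For $J=0$ there are solutions with $\liminf_{t\to\infty}E<\limsup_{t\to\infty}E=\infty$. There are also solutions with $E\to\infty$ that make infinitely many excursions.*
2. *There is $J_*(H)>0$ such that, for $|J|\le J_*(H)$, the flow (2.1) has positive topological entropy on a compact subset of the level set $\mathcal M=\{L\text{ fixed},\ N>0\}$. Moreover, every real-analytic first integral on $\mathcal M$ is constant.*

*Proof.* For statement 1, let $m_{2k}$ be any walk on the non-negative integers with steps $0,\pm1$, and set $m_{2k+1}=1+\max(m_{2k},m_{2k+2})$. Choose the walk to be unbounded but return to $0$ infinitely often, or to tend to infinity.

For statement 2, take $j\le\exp(-C_*Q^2)$ and $m_{2k}=0$, and let $m_1m_3m_5\ldots$ be any infinite word in the symbols $1,2$. All the resulting orbits lie in one compact set $\mathcal K\subset\mathcal M$, and each symbol takes at most a fixed time $T_0$.

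The energy crosses the gaps between bands monotonically. The word can therefore be read from $E(t)$ even if $E(t)$ is known only to within $E_*$. So there are $2^n$ orbit segments of length $nT_0$ that are separated by a fixed distance, and the entropy is at least $(\log2)/T_0$. The same bound holds on the closure of any single forward orbit whose word contains every finite word. Call such a word *universal*.

The last step follows Paternain's idea [15] that analytic integrability forces zero entropy. We use two published facts. Continuous flows on compact surfaces have zero topological entropy [16]. A real-analytic function has finitely many critical values on a compact set [17].

Let $\Phi$ be an analytic first integral, and consider the closure of an orbit with a universal word. If $d\Phi$ vanished nowhere on this closure, the closure would lie in a smooth invariant surface. Cutting off the vector field away from it would give a flow of positive entropy on a compact surface, which is impossible. So on every such orbit, $\Phi$ equals one of its finitely many critical values on $\mathcal K$.

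Each segment $y=\text{const}$ of $R_{-1}(A_0)$ is a crossing path, so it contains infinitely many points with universal words. By analyticity, $\Phi$ is constant on each segment, with its value in that finite set. By continuity it is constant on the window. The window is transverse to the flow, so $\Phi$ is constant on an open subset of $\mathcal M$.

Finally, $\mathcal M$ is diffeomorphic to $SL_2(\mathbb R)$, with a line removed when $j=0$. It is therefore connected, and $\Phi$ is constant. ∎

An analytic integral of (1.1) that Poisson-commutes with $J$ descends to an analytic function of $(w,a)$ on $\mathcal M$. On these level sets, therefore, $H$ and $J$ cannot be completed to a Liouville-integrable analytic system.

## VI. Conclusions

Boundedness of the forced triad is decided by $J$. Any imbalance between the two unforced modes keeps every solution bounded, as the numerical work in [2,3] suggested. At large energy and $H\neq0$, the range of the energy is given by (1.2), whose leading term does not depend on $H$.

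Integrability depends on $H$. For every $H\neq0$ and sufficiently small $|J|$ there is chaotic motion. At $J=0$ this motion can reach arbitrarily large energies and return. There is no conflict with the regular sections in [3], which were computed at $Z=F=J=1$.

Our constants are not explicit, and two questions remain open. We have not shown that chaos occurs for every $J$ when $H\ne0$. Nor have we determined whether the unbounded solutions have positive measure within the level sets with $J=0$.
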